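# The sharp dissipation threshold for the Córdoba–Córdoba–Fontelos equation on the cone of Poisson kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $\theta_t=(H\theta)\theta_x-\nu\Lambda^\gamma\theta$ is globally regular for $\gamma\ge1$ and can blow up for $\gamma<1/2$. We settle the whole remaining range $1/2\le\gamma<1$ for positive superpositions of Poisson kernels, on the line and on the circle. This class is an infinite-dimensional cone containing $\lambda\cos x$ and $\lambda/(1+x^2)$ for every $\lambda>0$. For each nonconstant $\theta_0$ in the cone, the solutions with data $\lambda\theta_0$ are global for all $\lambda>0$ if and only if $\gamma\ge1/2$. The main step is to prove, on this cone, the viscosity-independent $C^{1/2}$ regularization conjectured by Silvestre and Vicol.

## 1. Introduction

On $\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$ we consider

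$$\theta_t=(H\theta)\theta_x-\nu\Lambda^\gamma\theta,\qquad \nu\ge0,\tag{1}$$

where $H$ is the Hilbert transform, $H\cos=\sin$, and $\Lambda=H\partial_x=(-\partial_x^2)^{1/2}$. The maximum principle is critical at $\gamma=1$. In the notation of Do [4], $\gamma=2\alpha$.

### Previous results

- Córdoba, Córdoba and Fontelos [3] proved blow-up for $\nu=0$ and global regularity for $\gamma>1$. Dong [5] proved global regularity for $\gamma=1$.
- Li and Rodrigo [10] proved blow-up for $\gamma<1/2$. Other proofs are in [8, 12].
- Do [4] proved eventual regularity for $\gamma<1$, and global regularity when $\Lambda$ is weakened by a logarithm.
- Ferreira and Moitinho [7] proved global regularity for $\gamma$ close to $1$, where the closeness depends on the size of the data.

The range $1/2\le\gamma<1$ is an open problem posed by Kiselev [8]. As Do points out, global regularity there requires a mechanism of nonlinear depletion. The Burgers equation, which has the same scaling, blows up for every $\gamma<1$ [9].

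Silvestre and Vicol [12] conjectured such a mechanism: solutions should obey a $C^{1/2}$ bound at positive times, uniformly in the viscosity, and this should give global regularity for $\gamma\ge1/2$. They proved the bound for certain stationary solutions. To my knowledge, it has not been proved for any class of large data of the evolution problem. Nor has global regularity at arbitrary amplitude been proved for any fixed $\gamma<1$.

### Results

For $s>0$ let

$$P_s(x)=\frac{s}{s^2+x^2}\ \text{ on }\mathbb R,\qquad P_s(x)=\sum_{k\ge1}e^{-ks}\cos kx\ \text{ on }\mathbb T .$$

Let $\mathcal C$ be the closure in $H^2$ of the finite sums $\sum c_iP_{s_i}$ with $c_i\ge0$. On $\mathbb T$ we also allow an additive constant.

Throughout, an integral in a frequency variable means Lebesgue integration over $(0,\infty)$ on $\mathbb R$, and summation over the positive integers on $\mathbb T$. Every $\theta\in\mathcal C$ has the form

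$$\theta(x)=\text{const}+\int a(k)\cos kx\,dk$$

with $a$ nonnegative and nonincreasing. By the theorems of Bernstein and Hausdorff, $\mathcal C$ consists exactly of the even $H^2$ functions for which $a$ is completely monotone. Examples on $\mathbb R$ are $(1+x^2)^{-p}$ for $1/4<p\le1$. Examples on $\mathbb T$ are $\cos x=\lim_{s\to\infty}e^sP_s$ and $(b-\cos x)^{-1}$ for $b>1$. Elements of $\mathcal C$ need not be analytic.

**Theorem 1 (sharp threshold).** Let $\nu>0$ and $\theta_0\in\mathcal C$.

(a) If $1/2\le\gamma<1$, the solution of (1) is global, and smooth for $t>0$.

(b) If $0<\gamma<1/2$ and $\theta_0$ is not constant, the solution with datum $\lambda\theta_0$ blows up in finite time for all large $\lambda$.

**Theorem 2 ($C^{1/2}$ regularization).** Let $\nu\ge0$, $0<\gamma<1$ and $\theta_0\in\mathcal C$. As long as the solution exists, it stays in $\mathcal C$ and satisfies

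$$a(k,t)\le M_*(t)\,k^{-3/2},\qquad [\theta(t)]_{C^{1/2}}\le CM_*(t),$$

where

$$M_*(t)=C_0\big(\|\theta_0\|_\infty/t\big)^{1/2}\ \text{ on }\mathbb R,\qquad M_*(t)=C_0/t\ \text{ on }\mathbb T.$$

The constants $C$ and $C_0$ are absolute. In particular they do not depend on $\nu$ or $\gamma$.

**Corollary 3.**

(i) For all $\nu\ge0$, $0<\gamma<1$ and $\theta_0\in\mathcal C$, equation (1) has a global distributional solution that satisfies the bounds of Theorem 2 for all $t>0$.

(ii) On $\mathbb T$, for $\nu>0$ and $1/2\le\gamma<1$, all data in an $H^2$-open set containing $\mathcal C$ give global smooth solutions.

The main new statements are Theorem 1(a) and Theorem 2. Theorem 1(b) is a version, adapted to $\mathcal C$, of the known blow-up results.

**Scope.** We do not settle the problem for arbitrary data, and some restriction on the data is probably necessary. Eggers and Fontelos [6] and Wang et al. [14] found unstable self-similar profiles numerically which indicate blow-up from specially tuned data for $\gamma$ up to about $0.62$ and $0.68$, respectively. A computer-assisted proof for the first profile is announced in [14]. By Theorem 2, no singularity rougher than $C^{1/2}$ can form from data in $\mathcal C$.

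### Method

We write $\theta=\int_0^\infty P_s\,\rho(s)\,ds$, so that $\rho$ is a density of poles on the imaginary axis. In these variables the dissipation moves poles away from the real axis. The transport term becomes a nonlocal *parabolic* operator, with stationary solutions $\rho=M\sqrt s$. These correspond to square-root cusps of $\theta$.

The direct comparison of $\rho$ with $M\sqrt s$ fails, because the linearized kernel changes sign. We show that comparison does hold for

$$\mathcal T\rho(s)=\rho(s)-\frac1{4s}\int_0^s\rho .$$

Pole dynamics and pole densities are a classical tool for related equations; see for example [11, 13]. The leading part of the density equation is the Dyson-type equation studied in [2]. The use of an invariant region to get past scaling is in the spirit of work on the dyadic model [1].

## 2. The equation for the pole density

For Corollary 3(i) we allow the more general dissipation $\psi(\Lambda)$, where $\psi(k)=\nu k^\gamma+\nu'k^{\gamma'}$ with $\nu'\ge0$ and $\gamma,\gamma'\in(0,1)$. Then

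$$\psi(k)=\int_0^\infty(1-e^{-kh})\,\mu(dh),\qquad \mu\ge0,\qquad \mu([s,2s])\ge c_\gamma\nu s^{-\gamma},\tag{2}$$

with $c_\gamma>0$.

### Local theory

Put $\mathcal A(\theta)=\|\theta_x\|_\infty+\|\Lambda\theta\|_\infty$. We use the standard local theory given by the energy method (see [5]; the energy estimates are the same on $\mathbb T$). Each $\theta_0\in H^2$ has a unique maximal solution in $C([0,T^*);H^2)$, and

$$\tfrac{d}{dt}\|\theta\|_{H^2}\le C\mathcal A(\theta)\|\theta\|_{H^2}.\tag{3}$$

Thus $T^*\ge c/\|\theta_0\|_{H^2}$, and $T^*<\infty$ forces $\mathcal A(\theta)$ to be unbounded. The norm $\|\theta\|_\infty$ does not increase. If $\nu>0$, then $\theta(t)\in H^\infty$ for $t>0$.

If $\tilde\theta$ solves the equation with an added force $g$, then

$$\tfrac{d}{dt}\|\tilde\theta-\theta\|_2\le C\big(\mathcal A(\theta)+\mathcal A(\tilde\theta)\big)\|\tilde\theta-\theta\|_2+\|g\|_2.\tag{4}$$

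Since $\mathcal A(f)\le C\|f\|_2^{1/4}\|f\|_{H^2}^{3/4}$, estimates (3), (4) and a continuity argument give the following stability property.

**(S)** If $\theta_0^n\to\theta_0$ in $H^2$ and $t_1<T^*$, then for large $n$ the solutions $\theta^n$ exist on $[0,t_1]$ and are bounded in $H^2$. Moreover $\|\theta^n-\theta\|_2+\mathcal A(\theta^n-\theta)\to0$ uniformly on $[0,t_1]$.

For even $\theta$ we have

$$(H\theta)\theta_x=\frac14\iint(j+l)\,a(j)a(l)\,[\cos(j+l)x-\cos(j-l)x]\,dj\,dl.\tag{5}$$

So the equation reads $\partial_ta=Q(a)-\psi a$, where

$$Q(a)(k)=\frac k4\int_{0<j<k}a(j)a(k-j)\,dj-\frac12\int(k+2j)\,a(j)a(k+j)\,dj .$$

### Operators on densities

Set $q(z)=1/z$ and $\iota=0$ on $\mathbb R$. Set $q(z)=\frac12\coth\frac z2$ and $\iota=1$ on $\mathbb T$. For a function $\rho$ on $(0,\infty)$, extended by zero to the negative axis, define

$$W[\rho](s)=\mathrm{p.v.}\!\int_0^\infty\big(q(s-r)+q(s+r)\big)\rho(r)\,dr,\qquad \kappa[\rho](s)=2\int_0^\infty|q'(s+r)|\,\rho(r)\,dr,$$

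$$L[\rho]=W[\rho]'+\kappa[\rho],\qquad \mathcal Q[\rho]=-(W\rho)'-\kappa\rho=-W\rho'-L\rho .$$

An integration by parts gives

$$L(s)=\iota\rho(s)+\mathrm{p.v.}\!\int_{\mathbb R}|q'(s-r)|\big(\rho(s)-\rho(r)\big)dr+\int_0^\infty|q'(s+r)|\,\rho(r)\,dr.\tag{6}$$

Let $w(s)=s^3(1+s)^{-5}$. Let $X$ be the space of functions $\rho(s)=w(s)f(\log s)$ with $f\in C_b^{3/2}(\mathbb R)$ and $f(\pm\infty)=0$.

On the line, in the variable $z=\log s$, the functions $W/s$ and $\kappa$ are the convolutions of $\rho/s$ with $2/(e^{2z}-1)$ and $2/(1+e^z)^2$. The first kernel is a Hilbert kernel near $z=0$, and both are bounded at infinity. Also $w/s$ decays exponentially in $|z|$. Hence

$$\|W/s\|_\infty\le C\|f\|_{C^{1/2}},\qquad \|L\|_\infty+\|\kappa\|_\infty\le C\|f\|_{C^{3/2}},\tag{7}$$

and these functions are locally Hölder continuous.

On the circle, $q(z)-1/z$ is smooth and odd, with integrable derivative. The operators therefore differ from those on the line by smooth terms $W_1,L_1,\kappa_1$ with

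$$|W_1(s)|/s+|L_1(s)|+|\kappa_1(s)|\le C\|\rho\|_\infty .\tag{8}$$

In particular (7) also holds on the circle.

**Lemma 4.** If $\rho\in X$ and $a(k)=\int_0^\infty e^{-ks}\rho\,ds$, then $\frac12\int_0^\infty e^{-ks}\mathcal Q[\rho]\,ds=Q(a)(k)$.

*Proof.* Integrating by parts and symmetrizing the singular term gives

$$\int e^{-ks}\mathcal Q[\rho]\,ds=\iint\Big[\frac k2(e^{-kr}-e^{-ks})q(s-r)-e^{-ks}\big(kq(s+r)-2q'(s+r)\big)\Big]\rho(s)\rho(r)\,ds\,dr.$$

On the other hand,

$$\int_{0<j<k}e^{-js-(k-j)r}dj=(e^{-kr}-e^{-ks})q(s-r)-\tfrac\iota2(e^{-ks}+e^{-kr}),$$

$$\int(k+2j)e^{-j(s+r)}dj=kq(s+r)-2q'(s+r)-\tfrac{\iota k}2 .$$

Insert these into $2Q(a)$. The terms containing $\iota$ cancel, and the rest is the double integral above. ∎

The density should therefore solve

$$\rho_t=\tfrac12\mathcal Q[\rho]+\int_0^\infty\big(\rho(s-h)-\rho(s)\big)\mu(dh).$$

Section 4 justifies this through a regularization.

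## 3. The contact inequality

Note that

$$\mathcal T(s^\beta)=\tau_\beta s^\beta,\qquad \tau_\beta=1-\frac1{4(1+\beta)},\qquad\tau_{1/2}=\frac56,$$

and

$$\mathcal T\mathcal Q[\rho](s)=-W\Big(\rho'-\frac\rho{4s}\Big)-L\rho+\frac1{4s}\int_0^s\kappa\rho.\tag{9}$$

In this section all operators are those of the line. For $|\alpha|<1$, the classical beta integrals give

$$W[s^\alpha]=-\pi\tan\tfrac{\pi\alpha}2\,s^\alpha,\qquad \kappa[s^\alpha]=\frac{2\pi\alpha}{\sin\pi\alpha}s^{\alpha-1},\qquad L[s^\alpha]=\pi\alpha\cot\tfrac{\pi\alpha}2\,s^{\alpha-1}.\tag{10}$$

In particular $\mathcal Q[\sqrt s]=0$.

**Proposition 5.** There are absolute constants $\beta_1\in(\frac12,\frac23]$ and $C$ with the following property. Let $\frac12\le\beta\le\beta_1$ and $0\le\rho\in X\cap C^2(0,\infty)$. Suppose that

$$e(r):=\tau_\beta r^\beta-\mathcal T\rho(r)\ge0\ \text{ for all }r>0,\qquad e(1)=0.$$

Then

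$$\mathcal T\mathcal Q[\rho](1)\le C\big(\beta-\tfrac12\big)-\frac12\int_1^\infty\frac{e(r)}{(r-1)^2}\,dr.\tag{11}$$

If moreover $\beta=\frac12$ and $\int_0^R\rho\le\xi R$ for all $R>0$, then

$$\mathcal T\mathcal Q[\rho](1)\le-\frac1{96\,\xi}.\tag{12}$$

*Proof.* **Step 1: the deficit.** Put

$$\eta=r^\beta-\rho,\qquad G(r)=r^{-1/4}\int_0^r\eta,\qquad n=G(1).$$

Then $G(0)=0$ and $G'=r^{-1/4}e\ge0$. Hence

$$\eta=(r^{1/4}G)'\ge0,\quad\text{that is,}\quad\rho\le r^\beta.\tag{13}$$

This conclusion uses only $e\ge0$. Since $\rho\ge0$, we also have

$$G(r)\le\tfrac23r^{5/4}\quad(0<r\le1),\qquad\text{so } 0\le n\le\tfrac23.\tag{14}$$

The nonnegative $C^2$ function $G'$ vanishes at $1$, so $G'=O((r-1)^2)$ there. Thus $\eta(1)=n/4$ and $\eta'(1)=-3n/16$, which gives

$$\rho(1)=1-\frac n4,\qquad\rho'(1)-\frac{\rho(1)}4=\beta-\frac14+\frac n4.\tag{15}$$

Let $\bar W,\bar L,\bar\kappa$ be the constants in (10) for $\alpha=\beta$. Let $\bar R=\mathcal T\mathcal Q[r^\beta](1)$. It is smooth in $\beta$ and vanishes at $\beta=\frac12$, so $\bar R\le C(\beta-\frac12)$. Substituting $\rho=r^\beta-\eta$ and (15) in (9) gives the identity

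$$\begin{aligned}\mathcal T\mathcal Q[\rho](1)={}&\bar R+\frac n4(\bar L-\bar W)+\Big(\beta-\frac14+\frac n4\Big)W[\eta](1)+\Big(1-\frac n4\Big)L[\eta](1)\\&-\frac{\bar\kappa}4\int_0^1r^{\beta-1}\eta\,dr-\frac14\int_0^1\rho\,\kappa[\eta]\,dr.\end{aligned}\tag{16}$$

**Step 2: the terms $W[\eta]$ and $L[\eta]$.** Let

$$K(u)=\frac{4u}{(1-u^2)^2}=\frac{d}{du}\,\frac2{1-u^2}.$$

If $\zeta$ vanishes to second order at $1$, then

$$W[\zeta](1)=\int_0^\infty\frac{2\zeta(u)}{1-u^2}\,du,\qquad L[\zeta](1)=-\int_0^\infty K\zeta\,du.\tag{17}$$

Split $\eta=\eta^{\rm in}+\eta^{\rm out}$, where

$$\eta^{\rm out}=\big(r^{1/4}(G-n)_+\big)',\qquad\eta^{\rm in}=\frac n4r^{-3/4}-\big(r^{1/4}(n-G)_+\big)'.$$

The function $\eta^{\rm out}$ vanishes on $(0,1]$ and is at least $e$ on $(1,\infty)$. The coefficients of $W[\eta]$ and $L[\eta]$ in (16) are at least $\frac14$ and $\frac56$, respectively. For $u>1$,

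$$\frac14\cdot\frac2{u^2-1}+\frac56K(u)\ge\frac1{2(u-1)^2}.$$

So $\eta^{\rm out}$ contributes at most $-\frac12\int_1^\infty e\,(r-1)^{-2}dr$ to these two terms of (16).

For the inner part, (10) gives

$$W_0:=W[\tfrac14r^{-3/4}](1)=\frac{\pi(\sqrt2+1)}4,\qquad L_0:=L[\tfrac14r^{-3/4}](1)=\frac{3\pi(\sqrt2-1)}{16}.$$

Define

$$I(r)=\int_0^ru^{1/4}K'(u)\,du,\qquad K'(u)=\frac{4(1+3u^2)}{(1-u^2)^3}.$$

On $(0,1)$ we have $K\le K'/4$. Indeed, this is the inequality $1-4u+3u^2+4u^3\ge0$. It is clear for $u\le\frac14$, and for $u\ge\frac14$ the left side equals $(1-2u)^2+u^2(4u-1)$.

Now apply (17) to $\zeta=(r^{1/4}(n-G)_+)'$, integrate by parts, and write $n-G(u)=\int_u^1dG$. The boundary terms vanish because $n-G(u)=O((1-u)^3)$. We obtain

$$W[\eta^{\rm in}](1)\le\int_0^1\Big(W_0+\frac I4\Big)dG,\qquad L[\eta^{\rm in}](1)=\int_0^1(L_0-I)\,dG .$$

**Step 3: the last two terms of (16).** By Fubini's theorem,

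$$\int_0^1r^{\beta-1}\eta\,dr=\int_0^1\chi_\beta\,dG,\qquad\chi_\beta(r)=r^{\beta-3/4}+\frac14\int_r^1u^{\beta-7/4}du.$$

Since $\eta\ge0$, the function $\kappa[\eta]$ is nonincreasing. Moreover

$$\kappa[\eta](1)=4\int_0^\infty\frac{u^{1/4}G(u)}{(1+u)^3}\,du\ge4n\int_1^\infty\frac{du}{(1+u)^3}=\frac n2 .$$

Therefore

$$\int_0^1\rho\,\kappa[\eta]\ge\frac n2\int_0^1\rho=\frac n2\Big(\frac1{1+\beta}-n\Big).$$

**Step 4: reduction to one variable.** Collecting Steps 2 and 3,

$$\mathcal T\mathcal Q[\rho](1)\le\bar R-\frac12\int_1^\infty\frac{e\,dr}{(r-1)^2}+\int_0^1\Phi^0_\beta\,dG+\frac n4\int_0^1\Psi\,dG,$$

where

$$\Phi_\beta^0=\frac{\bar L-\bar W}4+\Big(\beta-\frac14\Big)\Big(W_0+\frac I4\Big)+L_0-I-\frac{\bar\kappa}4\chi_\beta-\frac1{8(1+\beta)},$$

$$\Psi=W_0-L_0+\frac12+\frac54I .$$

The function $\Psi$ is positive and increasing. With (14) this gives

$$n\int_0^1\Psi\,dG\le\int_0^1\!\!\int_0^1\Psi(\max(r,r'))\,dG(r)\,dG(r')=2\int_0^1\Psi G\,dG\le\frac43\int_0^1r^{5/4}\Psi\,dG .$$

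Hence (11) follows once we show that

$$\Phi_\beta:=\Phi^0_\beta+\tfrac13r^{5/4}\Psi<0\quad\text{on }(0,1).$$

**Step 5: the sign of $\Phi_\beta$.** First let $\beta=\frac12$. Then $\bar W=-\pi$, $\bar L=\pi/2$, $\bar\kappa=\pi$ and $\chi_{1/2}=2r^{-1/4}-1$. With $y=r^{5/4}$ we get

$$\Phi_{1/2}=c_0-\frac\pi2r^{-1/4}+c_1y-\Big(\frac{15}{16}-\frac5{12}y\Big)I,$$

where

$$c_0=\frac{\pi(2+\sqrt2)}4-\frac1{12}<2.6,\qquad c_1=\frac{\pi(7+\sqrt2)}{48}+\frac16<0.72 .$$

From $K'\ge4+24u^2$ we get $I\ge\frac{16}5y(1+2r^2)$. Since $y\le r$,

$$\Big(\frac{15}{16}-\frac5{12}y\Big)I\ge y\Big(3-\frac43r\Big)(1+2r^2)\ge2.9\,y .$$

For the last inequality, note that on $[0,\frac14]$ the cubic is at least $3-\frac43r+\frac{16}3r^2\ge\frac{35}{12}$, and that it is increasing on $[\frac14,1]$.

By the arithmetic–geometric mean inequality with six terms,

$$\Phi_{1/2}\le2.6-5\cdot0.314\,r^{-1/4}-2.18\,r^{5/4}\le2.6-6\,(0.314^5\cdot2.18)^{1/6}.$$

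The right side is negative, because $6^6\cdot0.314^5\cdot2.18>310$ and $2.6^6<309$.

Now let $\beta$ vary in $[\frac12,\frac23]$. The function $\Phi_\beta(r)$ is jointly continuous, and the coefficient of $I$ in it is at most $-1+\frac18+\frac5{12}<0$. We have $I\to\infty$ as $r\to1$, and $\chi_\beta\ge r^{-1/12}\to\infty$ as $r\to0$. So $\Phi_\beta\to-\infty$ at both ends of $(0,1)$, uniformly in $\beta$. By compactness, $\Phi_\beta<0$ on $(0,1)$ for all $\beta$ in some interval $[\frac12,\beta_1]$ with $\beta_1>\frac12$. This proves (11).

**Step 6: proof of (12).** Since $\mathcal T\rho\le\rho$, we have $e\ge\frac56\sqrt r-\rho$. Choose $d>0$ with $d/\sqrt{1+d}=6\xi$. Then

$$\int_{1+d}^{1+2d}e\,dr\ge\frac56d\sqrt{1+d}-2\xi(1+d)=\frac12d\sqrt{1+d}.$$

Therefore $\int_1^\infty e\,(r-1)^{-2}dr\ge\frac{\sqrt{1+d}}{8d}=\frac1{48\xi}$, and (12) follows from (11). ∎

## 4. Construction of the density

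In this section $\theta_0=\text{const}+\int P_s\,\rho_0(s)\,ds$, where $0\le\rho_0\in C_c^\infty(0,\infty)$ and $\rho_0\not\equiv0$. The constant is zero on $\mathbb R$. Such data are dense in $\mathcal C$. Let $\theta$ be the corresponding solution, and fix $t_1<T^*$.

For $0<\varepsilon\le\frac12$, let $\mu_\varepsilon$ be the restriction of $\mu$ to $[\varepsilon,1/\varepsilon]$. Consider

$$\rho_t=\tfrac12\mathcal Q[\rho]+J_\varepsilon\rho+\varepsilon(s\partial_s)^2\rho,\qquad J_\varepsilon\rho(s)=\int\big(\rho(s-h)-\rho(s)\big)\mu_\varepsilon(dh),\tag{18}$$

with $\rho(0)=\rho_0$. Let $a^\varepsilon(k,t)=\int e^{-ks}\rho\,ds$, and let $\theta^\varepsilon$ be the even function with these coefficients. On $\mathbb T$, its mean starts at the mean of $\theta_0$ and has time derivative equal to the mean of $(H\theta^\varepsilon)\theta^\varepsilon_x$. Put $N(t)=\|\rho(t)\|_\infty$.

**Proposition 6.** For all small $\varepsilon$, problem (18) has a solution $0\le\rho\in C([0,t_1];X)$, which is classical for $t>0$ and has the following properties.

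1. $N(t)\le N(0)$. On $\mathbb T$, also $N(t)\le2/t$.
2. On $\mathbb R$, $\int_0^\infty\rho\,ds/s\le\|\theta_0\|_\infty$.
3. $\rho\le Bs^3$, with $B$ independent of $\varepsilon$.
4. $\theta^\varepsilon\to\theta$ in $C([0,t_1];L^2)$ as $\varepsilon\to0$, and $\theta^\varepsilon$ is bounded in $H^2$.

*Proof.* **Local existence and positivity.** With $\rho=wf$ and $z=\log s$, equation (18) becomes $f_t=\varepsilon f_{zz}+\mathcal N(f)$. The map $\mathcal N$ is locally Lipschitz from $C^{3/2}_b$ to $C_b$, and it preserves vanishing at infinity. By (7) and interpolation,

$$\|\mathcal N(f)\|_\infty\le C_\varepsilon(1+\|f\|_\infty)\|f\|_{C^{3/2}}.$$

For short times, the heat semigroup maps $C_b$ to $C_b^{3/2}$ with norm $O(t^{-3/4})$. Duhamel's formula therefore gives a unique local solution, which continues as long as $\|f\|_\infty$ stays bounded. By interior Schauder estimates it is classical for $t>0$.

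Regard $W$ and $L$ as given. Then $f$ solves a linear equation

$$f_t=\varepsilon f_{zz}+b_1f_z+b_2f+\mathcal Kf,$$

where $b_1,b_2$ are bounded and $\mathcal K$ is a bounded positivity-preserving operator. Hence $f\ge0$.

**Property 1.** At a maximum of $\rho$, formula (6) gives $L\ge\iota\rho$, and the last two terms of (18) are nonpositive. So $N'\le-\frac\iota2N^2$.

**Property 2.** We may integrate (18) by parts against $1$ or $e^{-ks}$, since $\rho$ and $s\rho'$ are $O(w)$ and $W=O(s)$. Testing with $1$ gives

$$\int\rho\,ds\le e^{\varepsilon t}\int\rho_0\,ds.\tag{19}$$

Testing with $e^{-ks}$ and using Lemma 4 gives

$$\partial_ta^\varepsilon=Q(a^\varepsilon)-\psi_\varepsilon a^\varepsilon+\varepsilon E,\qquad E(k)=\int_0^\infty(1-3ks+k^2s^2)e^{-ks}\rho\,ds,\tag{20}$$

where $\psi_\varepsilon$ is defined by (2) with $\mu_\varepsilon$ in place of $\mu$. On $\mathbb R$ we have $\int E\,dk=0$, and $\int Q(a^\varepsilon)\,dk=0$ by (5) at $x=0$. So $\int a^\varepsilon dk=\int\rho\,ds/s$ is nonincreasing. Its initial value is $\theta_0(0)$.

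**A weighted bound.** Let $v$ be either $s^3$ or $w$. Suppose $\rho/v$ attains its maximum at $s$. Put $b=sv'(s)/v(s)\in[-2,3]$. We claim that at this point

$$bW/s+L\ge-C\Big(\int_0^\infty\rho\,r^{-2}dr+N\Big).\tag{21}$$

By (8) it suffices to use the operators of the line. Let $0<\delta\le\frac13$, and separate the region $|r-s|<\delta s$ in $W$ and in (6). This gives

$$bW/s+L\ge\frac1s\,\mathrm{p.v.}\!\int_{-\delta}^\delta\big(\rho(s)-\rho(s+su)\big)\Big(\frac1{u^2}+\frac bu\Big)du+\frac{2\rho(s)}{\delta s}-C_\delta\int_0^\infty\rho\,r^{-2}dr.$$

The kernel in the first integral is nonnegative. By the maximum property,

$$\rho(s)-\rho(s+su)\ge\rho(s)\Big(1-\frac{v(s+su)}{v(s)}\Big)\ge-\rho(s)(bu+Cu^2).$$

So the first term is at least $-C\delta\rho(s)/s$. For a small absolute $\delta$, the second term absorbs it. This proves (21).

We have $\Lambda\theta^\varepsilon(0)=\int|q'|\rho\,dr\ge\int\rho\,r^{-2}dr-CN$. At the maximum point, $J_\varepsilon\rho/\rho\le J_\varepsilon v/v$ and $(s\partial_s)^2\rho/\rho\le C$. Hence

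$$\frac d{dt}\log\|\rho/v\|_\infty\le C\big(1+\mathcal A(\theta^\varepsilon)+N(0)\big)+\sup\frac{J_\varepsilon v}v .$$

For $v=w$ the last term is at most $C_\varepsilon$. So the solution continues as long as $\mathcal A(\theta^\varepsilon)$ is bounded. For $v=s^3$ the last term is nonpositive. So property 3 holds as long as $\mathcal A(\theta^\varepsilon)$ is bounded uniformly in $\varepsilon$.

**Convergence.** Let $A_1=1+\sup_{[0,t_1]}\mathcal A(\theta)$. Work on the maximal initial subinterval of $[0,t_1]$ on which $\mathcal A(\theta^\varepsilon)\le A_1$. There, property 3 and (19) give

$$a^\varepsilon(k)+|E(k)|\le C(1+k)^{-4}$$

uniformly in $\varepsilon$. In particular $\theta^\varepsilon$ is bounded in $H^2$.

By (20), $\theta^\varepsilon$ solves the original equation with a force whose coefficients are $(\psi-\psi_\varepsilon)a^\varepsilon+\varepsilon E$. This force tends to zero in $L^2$, uniformly in time. By (4) and interpolation,

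$$\|\theta^\varepsilon-\theta\|_2+\mathcal A(\theta^\varepsilon-\theta)\to0$$

uniformly on the subinterval. Thus $\mathcal A(\theta^\varepsilon)\le A_1-\frac12$ there for small $\varepsilon$, so the subinterval is all of $[0,t_1]$. ∎

## 5. Barriers

Let $\rho$ be the solution from Proposition 6. Put $\Xi=\|\theta_0\|_\infty$ on $\mathbb R$ and $\Xi=2/t$ on $\mathbb T$. By properties 1 and 2, $\int_0^R\rho\le\Xi R$ for all $R>0$.

**Lemma 7.** Let $\frac12\le\beta\le\beta_1$ and $M>0$. Suppose that at some time $t>0$ we have $\mathcal T\rho(r)\le\tau_\beta Mr^\beta$ for all $r$, with equality at $r=s$. Then at $(s,t)$,

$$\frac{\partial_t\mathcal T\rho}{\mathcal T\rho}\le C_1\big(\beta-\tfrac12\big)Ms^{\beta-1}+\frac{C_1\iota}t+\varepsilon-\mu_\varepsilon([s,\infty)),\tag{22}$$

where $C_1$ is absolute. If $\beta=\frac12$, then also

$$\frac{\partial_t\mathcal T\rho}{\mathcal T\rho}\le-\frac{M^2}{160\,\Xi}+\frac{C_1\iota}t+\varepsilon.\tag{23}$$

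*Proof.* Apply $\mathcal T$ to (18) and treat each term.

*The nonlinear term on the line.* The function $\tilde\rho(r)=\rho(sr)/(Ms^\beta)$ satisfies the hypotheses of Proposition 5, with $\xi=\Xi/(Ms^\beta)$. By scaling,

$$\tfrac12\mathcal T\mathcal Q[\rho](s)=\tfrac12M^2s^{2\beta-1}\,\mathcal T\mathcal Q[\tilde\rho](1).$$

Dividing by $\tau_\beta Ms^\beta$ and using (11) and (12) gives the first terms of (22) and (23).

*The periodic correction.* By (13) and (15), $\rho(r)\le Mr^\beta$ for all $r$, and $|\rho'(s)-\rho(s)/(4s)|\le Ms^{\beta-1}$. By (8) and (9), the correction is at most $CNMs^\beta$. Now use $N\le2/t$.

*The diffusion.* The operator $\mathcal T$ commutes with $s\partial_s$. At the contact point, $(s\partial_s)^2\mathcal T\rho\le\beta^2\mathcal T\rho\le\mathcal T\rho$.

*The jumps.* If $h\ge s$, then $\mathcal T[\rho(\cdot-h)](s)=0$. If $h<s$, put $u=1-h/s$. Then

$$\mathcal T[\rho(\cdot-h)](s)=\mathcal T\rho(us)+\frac{1-u}{4us}\int_0^{us}\rho\le Ms^\beta\Big(u^\beta-\frac{u^{1+\beta}}{4(1+\beta)}\Big)\le\tau_\beta Ms^\beta,$$

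because the bracket is increasing in $u\in(0,1]$. Hence $\mathcal TJ_\varepsilon\rho(s)\le-\mu_\varepsilon([s,\infty))\,\mathcal T\rho(s)$. ∎

### Proof of Theorem 2

First take data as in Section 4. Let $M(t)=e^{\varepsilon t}M_*(t)$. We claim that

$$\mathcal T\rho(s,t)<\tfrac56M(t)\sqrt s\qquad(s>0,\ 0<t\le t_1).\tag{24}$$

We have $\mathcal T\rho\le\rho\le\min(Bs^3,N(0))$. So (24) holds for small $t$, and it holds for all $t\le t_1$ when $s$ lies outside a compact subset of $(0,\infty)$. If (24) fails, there is therefore a first contact point. At that point

$$\frac{\partial_t\mathcal T\rho}{\mathcal T\rho}\ge\frac{M'}M\ge\varepsilon-\frac1t .$$

On both domains $M^2/\Xi\ge C_0^2/(2t)$. So (23) gives

$$\frac{\partial_t\mathcal T\rho}{\mathcal T\rho}\le\varepsilon+\frac1t\Big(C_1-\frac{C_0^2}{320}\Big).$$

This is a contradiction if $C_0^2>320(C_1+1)$, which proves (24).

By (13), $\rho\le M\sqrt s$, and so $a^\varepsilon\le Mk^{-3/2}$. Let $\varepsilon\to0$. The cone $\mathcal C$ is closed and convex, hence weakly closed in $H^2$. Thus $\theta(t)\in\mathcal C$ and $a\le M_*k^{-3/2}$.

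By density and (S), both conclusions hold for every $\theta_0\in\mathcal C$ and all $0<t<T^*$. Finally,

$$|\theta(x+h)-\theta(x)|\le M_*\int k^{-3/2}\min(2,k|h|)\,dk\le CM_*|h|^{1/2}.\qquad∎$$

At $\gamma=\frac12$ this estimate is only critical. We now use the dissipation to raise the exponent.

**Proposition 8.** Let $\nu>0$, $\frac12\le\gamma<1$ and $\theta_0\in\mathcal C$. Let $0<2t_0<t_2<\infty$. There are $\beta\in(\frac12,1)$ and $M_1<\infty$ such that

$$a(k,t)\le M_1k^{-1-\beta}\qquad\text{for }2t_0\le t<\min(T^*,t_2).$$

*Proof.* The constants below depend on $\theta_0$ only through an upper bound for $\|\theta_0\|_\infty$. So by (S) we may take data as in Section 4. Fix $t_1<\min(T^*,t_2)$ and a number $M_0\ge2M_*(t_0)$. For small $\varepsilon$, (24) gives

$$\mathcal T\rho\le\tfrac56M_0\sqrt s\quad\text{on }[t_0,t_1].\tag{25}$$

Choose $0<\delta\le\beta_1-\frac12$ with $\delta(C_1M_0+2)<c_\gamma\nu$. Set

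$$\beta(t)=\tfrac12+\delta\big(1-e^{-(t-t_0)}\big),\qquad M(t)=2M_0e^{\omega(t-t_0)},\qquad\omega=1+C_1/t_0 .$$

We claim that $\mathcal T\rho<\tau_{\beta(t)}M(t)s^{\beta(t)}$ on $[t_0,t_1]$ when $\varepsilon$ is small. This holds at $t_0$. If it fails later, there is a first contact point $(s,t)$, as before.

At that point (25) gives $Ms^{\beta-1/2}\le M_0$. Since $M>M_0$, this forces $s<1$. Also $\frac56Ms^\beta\le\rho\le Bs^3$, which bounds $s$ below independently of $\varepsilon$. So $s\ge\varepsilon$ for small $\varepsilon$, and (2) gives

$$\mu_\varepsilon([s,\infty))\ge c_\gamma\nu s^{-\gamma}\ge c_\gamma\nu s^{-1/2}.$$

By (22) and the choice of $\delta$,

$$\frac{\partial_t\mathcal T\rho}{\mathcal T\rho}\le\omega+(C_1\delta M_0-c_\gamma\nu)s^{-1/2}<\omega-2\delta s^{-1/2}.$$

On the other hand, $\tau_\beta$ increases with $\beta$ and $0\le\beta'\le\delta$. So the logarithmic time derivative of the barrier is at least

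$$\omega-\delta\log(1/s)\ge\omega-2\delta s^{-1/2}.$$

This contradicts first contact and proves the claim.

By (13), letting $\varepsilon\to0$, we get $a\le M(t)k^{-1-\beta(t)}$. Use this bound for $k\ge1$, and use $a\le M_0k^{-3/2}$ for $k<1$. The proposition follows with $\beta=\beta(2t_0)$ and $M_1=M(t_2)$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

For $0<p\le1$ and a smooth solution in $\mathcal C$, formula (5) gives

$$\frac d{dt}\int k^pa\,dk=\frac14\iint(j+l)\big[(j+l)^p-|j-l|^p\big]a(j)a(l)\,dj\,dl-\int k^p\psi a\,dk.\tag{26}$$

### Proof of Theorem 1(a)

Let $A=\int ka\,dk$ and $D=\int k^{1+\gamma}a\,dk$. Since $a\ge0$, we have $\mathcal A(\theta)\le2A$. Since $(j+l)\min(j,l)\le2jl$, identity (26) with $p=1$ gives

$$A'\le A^2-\nu D.\tag{27}$$

Suppose $T^*<\infty$. By Proposition 8, $a\le M_1k^{-1-\beta}$ on $[T^*/2,T^*)$ for some $\beta>\frac12$. Define $R$ by $M_1R^{1-\beta}/(1-\beta)=A/2$. The frequencies $k\le R$ contribute at most $A/2$ to $A$. Therefore

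$$D\ge\tfrac12R^\gamma A=cA^{1+\gamma/(1-\beta)}.\tag{28}$$

Since $\gamma\ge\frac12>1-\beta$, the exponent exceeds $2$. By (27), $A$ stays bounded up to $T^*$. This contradicts the continuation criterion. ∎

### Proof of Theorem 1(b)

Fix $0<p<1-2\gamma$. For the solution with datum $\lambda\theta_0$, put

$$F=\int k^pa\,dk,\qquad Y=\int k^{2+p}a^2\,dk.$$

For $j\le l$, concavity gives $(j+l)^p-(l-j)^p\ge2pj(j+l)^{p-1}$. We also have $a(j)\ge a(l)$ and $\int_{j\le l}j\,dj\ge l^2/2$. So (26) gives

$$F'\ge\frac p4Y-\nu\int k^{p+\gamma}a\,dk .$$

Choose $k_0\in(0,1]$, independent of $\lambda$, with $k_0^p\|\lambda\theta_0\|_\infty\le F(0)/2$. The frequencies $k<k_0$ then contribute at most $F(0)/2$ to $F$. On $\mathbb R$ this holds because $\int a\,dk=\theta(0,t)\le\|\lambda\theta_0\|_\infty$. On $\mathbb T$ there are no such frequencies.

Since $p+2\gamma<1$, the Cauchy–Schwarz inequality on $k\ge k_0$ shows that, as long as $F\ge F(0)$,

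$$F+\int k^{p+\gamma}a\,dk\le CY^{1/2},$$

with $C$ independent of $\lambda$. If $\lambda$ is large, then $F(0)$ is large, and hence so is $Y$. Thus $F'\ge\frac p8Y\ge cF^2$ as long as $F\ge F(0)$. It follows that $F$ increases and cannot remain finite for all time. Since $F\le C\|\theta\|_{H^2}$, we conclude that $T^*<\infty$. ∎

**Remark.** The exponent $\frac12$ in Theorem 2 cannot be improved. A $C^\beta$ bound gives

$$\int_{k\le R}ka\,dk\le C\,\Lambda e^{-\Lambda/R}\theta(0)\le CR^{1-\beta},$$

and hence (28). If such a bound held at positive times for some $\beta>\frac12$ and all $\gamma$, solutions would be global for $1-\beta<\gamma<\frac12$. This contradicts Theorem 1(b).

### Proof of Corollary 3

(i) Add the dissipation $\sigma\Lambda^{3/4}$, with $0<\sigma\le1$. (We do not use $-\sigma\partial_x^2$, whose semigroup does not preserve $\mathcal C$.) The proofs of Theorems 1(a) and 2 allow a sum of two powers. So the solutions $\theta^\sigma$ are global and satisfy Theorem 2 uniformly in $\sigma$.

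By (3), they are bounded in $H^2$ on a fixed initial time interval. They are also bounded in $L^2$ for all time. On $\mathbb T$ this follows from the maximum principle. On $\mathbb R$ we have $\theta^\sigma\ge0$, and so

$$\tfrac d{dt}\|\theta^\sigma\|_2^2\le-\int(\theta^\sigma)^2\Lambda\theta^\sigma\,dx\le0.$$

Together with $a\le M_*k^{-3/2}$, this bounds $\theta^\sigma$ and $H\theta^\sigma$ in $L^\infty(0,\infty;H^{3/4})$. By the equation, their time derivatives are bounded in $H^{-1}$. Along a subsequence, both therefore converge in $C_{\rm loc}([0,\infty);H^{2/3}_{\rm loc})$. Since $\frac23>\frac12$, the product $(H\theta^\sigma)\theta^\sigma_x$ converges to $(H\theta)\theta_x$ in distributions. The limit solves (1), attains the datum, and inherits the bounds.

(ii) Let $\theta_0\in\mathcal C$ on $\mathbb T$. Since $k\ge1$, we have $D\ge\int k^{3/2}a\,dk\ge A$. The argument for (28) with $\beta=\gamma=\frac12$ then gives $D\ge A^2/(8M_*)$. As $M_*(t)\to0$, (27) yields $A'\le-\frac\nu2D\le-\frac\nu2A$ for large $t$. Hence $\int_0^\infty\mathcal A(\theta)\,dt<\infty$.

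Every $H^2$ solution $\tilde\theta$ on $\mathbb T$ satisfies

$$\tfrac d{dt}\|\tilde\theta_{xx}\|_2\le\big(C\mathcal A(\tilde\theta)-\nu\big)\|\tilde\theta_{xx}\|_2,\qquad\mathcal A(\tilde\theta)\le C\|\tilde\theta_{xx}\|_2.\tag{29}$$

Fix a large $t_1$. By (S), if $\tilde\theta_0$ is close enough to $\theta_0$ in $H^2$, then $\tilde\theta$ exists on $[0,t_1]$ and

$$\int_0^{t_1}\mathcal A(\tilde\theta)\,dt\le1+\int_0^\infty\mathcal A(\theta)\,dt.$$

By (29), $\|\tilde\theta_{xx}(t_1)\|_2\le C'e^{-\nu t_1}$, with $C'$ independent of $t_1$. For large $t_1$ this is less than $\nu/C^2$. Then (29) shows that $\|\tilde\theta_{xx}\|_2$ does not increase after $t_1$, so $\tilde\theta$ is global. ∎

## References

[1] D. Barbato, F. Morandin, M. Romito, *Smooth solutions for the dyadic model*, Nonlinearity 24 (2011).

[2] A. Castro, D. Córdoba, *Global existence, singularities and ill-posedness for a nonlocal flux*, Adv. Math. 219 (2008).

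[3] A. Córdoba, D. Córdoba, M. A. Fontelos, *Formation of singularities for a transport equation with nonlocal velocity*, Ann. of Math. 162 (2005).

[4] T. Do, *On a 1D transport equation with nonlocal velocity and supercritical dissipation*, J. Differential Equations 256 (2014); arXiv:1304.4296.

[5] H. Dong, *Well-posedness for a transport equation with nonlocal velocity*, J. Funct. Anal. 255 (2008).

[6] J. Eggers, M. A. Fontelos, *Selection of singular solutions in non-local transport equations*, Nonlinearity 33 (2020).

[7] L. C. F. Ferreira, V. V. C. Moitinho, *Global smoothness for a 1D supercritical transport model with nonlocal velocity*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1809.04373.

[8] A. Kiselev, *Regularity and blow up for active scalars*, Math. Model. Nat. Phenom. 5 (2010).

[9] A. Kiselev, F. Nazarov, R. Shterenberg, *Blow up and regularity for fractal Burgers equation*, Dyn. Partial Differ. Equ. 5 (2008).

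[10] D. Li, J. Rodrigo, *Blow-up of solutions for a 1D transport equation with nonlocal velocity and supercritical dissipation*, Adv. Math. 217 (2008).

[11] D. A. Silantyev, P. M. Lushnikov, M. Siegel, D. M. Ambrose, *Exact periodic solutions of the generalized Constantin–Lax–Majda equation with dissipation*, arXiv:2411.01891.

[12] L. Silvestre, V. Vicol, *On a transport equation with nonlocal drift*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1408.1056.

[13] O. Thual, U. Frisch, M. Hénon, *Application of pole decomposition to an equation governing the dynamics of wrinkled flame fronts*, J. Physique 46 (1985).

[14] Y. Wang et al., *Discovery of unstable singularities*, arXiv:2509.14185.
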